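\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}

\title{Stokes matrices for Airy connections of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Stokes matrices of the connection $d+(N+t^mE)dt$ for every simple group and every $m\ge1$, and prove that they are regular unipotent. For $m=1$ this confirms an expectation of Hohl and Jakob. We also determine how regularity fails when $t^m$ is replaced by $t^m+\lambda$: every Stokes multiplier is an entire function of $\lambda$ whose zeros are simple and lie on an explicit ray. This extends the reality theorem for $\mathcal{PT}$-symmetric oscillators from $\SL(2)$ to all simple groups. The proof combines a deformation by the affine Toda equation with a maximum principle for zeros.
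\end{abstract}

\maketitle

\section{Introduction}

While studying the Airy equation $y''=ty$, G.\ G.\ Stokes \cite{Sto} noticed that a solution can have different asymptotic expansions in different directions at an irregular singular point. The jumps are recorded by unipotent matrices, the \emph{Stokes matrices}. They depend transcendentally on the equation, and it is usually hard even to decide whether a given entry vanishes.

Airy's equation has been generalised in two ways. N.\ Katz \cite{Ka87} considered the operators $P_n(\partial)+Q_m(t)$, for polynomials of degrees $n$ and $m$. M.\ Kamgarpour and D.\ Sage \cite{KS21} considered the connection $d+(N+tE)dt$ for a simple group $G$, where $N$ is a sum of negative simple root vectors and $E$ is a highest root vector. We study the $G$-connections
\[
\nabla_\lambda=d+\big(N+(t^m+\lambda)E\big)dt,\qquad m\ge1,\ \lambda\in\CC,
\]
on $\Aff^1$. They have slope $1+m/h$ at $\infty$, where $h$ is the Coxeter number. For $G=\SL(n)$ they correspond to the operators $\partial^n-t^m-\lambda$.

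A.\ Hohl and K.\ Jakob \cite{HJ22} computed the Stokes matrices of $\partial^n-t^m$ for coprime $n$ and $m$, and proved that they are regular unipotent. They expected the same to hold for the connection of Kamgarpour and Sage, to which their Fourier transform method does not apply. In this paper we prove the following (Theorems~\ref{thm:main} and~\ref{thm:lower}).
\begin{enumerate}
\item For every simple $G$ and every $m\ge1$, all Stokes matrices of $\nabla_0$ are regular unipotent. They are explicit products of root elements. The coefficients, or \emph{Stokes multipliers}, are numbers $d_i\ge1$ indexed by the nodes of the Dynkin diagram and given by the positive solution of \eqref{eq:Q} below.
\item Let $m\ge2$ and $(h,m)\ne(2,2)$. There are sequences $0<\lambda_{i,1}<\lambda_{i,2}<\cdots$ such that the Stokes multipliers of $\nabla_\lambda$ in the singular direction $\arg t=\psi$ are
\[
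d_i\prod_{n\ge1}\Big(1-\frac{e^{-\ii m\psi}\lambda}{\lambda_{i,n}}\Big).
\]
So regularity fails exactly for an infinite discrete set of $\lambda$, which lies on finitely many explicit rays.
\item Add arbitrary lower order terms, so that all of Katz's operators are included. For $m=1$ the Stokes matrices are always regular. In the range of (2) they are regular outside a discrete set of $\lambda$, which is asymptotic to the same rays.
\end{enumerate}
The case $h=m=2$ omitted in (2) is Weber's equation, which is solved by classical functions.

Some cases are known. For $\SL(n)$ the multipliers at $\lambda=0$ go back to H.\ L.\ Turrittin \cite{Tu50}, and their relation to friezes is studied in \cite{DH26}. For general $G$, the Airy connections with $m=1$ are physically rigid \cite{HJ24}. M.\ Guest and N.-K.\ Ho \cite{GH19} showed that the Stokes data of homogeneous connections of this shape are governed by the Coxeter plane and by a point of Steinberg's cross-section, whose conjugacy class can be computed. We use this description. Regularity is the further assertion that no coordinate of that point vanishes.

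For $G=\SL(2)$ the $\lambda_{1,n}$ are the eigenvalues of the non-selfadjoint operator $-\partial_x^2-(\ii x)^m$ with suitable boundary conditions. Their reality was conjectured by Bessis and Zinn-Justin and by Bender and Boettcher \cite{BB98}, and proved by P.\ Dorey, C.\ Dunning and R.\ Tateo \cite{DDT01}. See \cite{Sh05} for other boundary conditions and \cite{Tr05,Ra26} for simplicity. We know of no earlier result of this kind for $h,m\ge3$.

Our approach uses the $T$-system, a set of functional equations familiar from the ODE/IM correspondence \cite{KNS11}. We show that if all zeros of a solution lie in a sector inside the left half-plane, then they lie on the negative axis. This step combines the comparison of absolute values in \cite{DDT01} with a multiplicative form of de Bruijn's contraction of strips \cite{dB50,CFPSW}. To bring the zeros into such a sector we deform $\nabla_\lambda$ to the flat connections attached to the affine Toda equation, as in the massive ODE/IM correspondence \cite{LZ10,IL14}. At one end of the deformation the zeros are controlled by a WKB estimate. At the other end we recover $\nabla_\lambda$ as a conformal limit in the sense of \cite{Ga14}.

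\subsection*{Outline} Section~\ref{sec:pre} describes the shape of the Stokes data and provides two analytic tools. In Section~\ref{sec:main} we construct the deformation, derive the $T$-system and its asymptotics, locate the zeros and prove the main theorem. Section~\ref{sec:galois} gives the differential Galois group of $\nabla_\lambda$.

\subsection*{Notation \& conventions} We take $G$ simply connected, with Lie algebra $\fg$, Cartan subalgebra $\ft$, simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$ ($i\in I$). We put $r_{ij}=-\alpha_i(\alpha_j^\vee)$ for $i\neq j$ and write $\rho$ for half the sum of the positive coroots. The antilinear anti-involution with $e_i^*=f_i$ is denoted by $*$, and the fundamental representations $V_i$ carry Hermitian forms for which $*$ is the adjoint. We set
\[
p=t^m+\lambda,\qquad \mu=\frac1h+\frac1m,\qquad q=e^{\pi\ii h/(h+m)}.
\]
We have $\mu<1$ unless $m=1$ or $h=m=2$. In these two cases we assume $\lambda=0$, except in \S\ref{ss:lower}; for $m=1$ this is achieved by a translation. The letters $c,C$ denote positive constants.

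\section{Preliminaries}\label{sec:pre}

\subsection{The Coxeter plane}
Let $\gamma_0$ be the highest root and $\gamma_j=-\alpha_j$ for $j\in I$. Write $\gamma_0^\vee+\sum_{j\in I}\ell_j\gamma_j^\vee=0$. After conjugating by the torus and rescaling $t$, we may assume that $N=\sum\sqrt{\ell_j}f_j$, that $E$ is real with respect to the Chevalley generators, and that $[E,E^*]=\gamma_0^\vee$. Then $\Lambda=N+E$ commutes with $\Lambda^*$. Put
\[
X(\theta)=\tfrac12\big(e^{\ii\theta}\Lambda+e^{-\ii\theta}\Lambda^*\big),\qquad \dot c=e^{-2\pi\ii\rho/h},
\]
so that $\Ad(\dot c)\Lambda=e^{2\pi\ii/h}\Lambda$.

By Kostant \cite{Ko59}, the centraliser $\fh$ of $\Lambda$ is a Cartan subalgebra on which $\dot c$ acts as a Coxeter element. Since $\dot c$ fixes $\ft$ and has no fixed vector in $\fh$, we have $\ft\perp\fh$. Hence
\begin{equation}\label{eq:perp}
\langle Hv,v\rangle=0\quad\text{for $H\in\ft$ and every weight vector $v$ of $\fh$.}
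\end{equation}

The $X(\theta)$ span the Coxeter plane, which has the following structure (\cite[V, \S6]{Bou}, \cite{GH19}). There is a partition $I=I_0\sqcup I_1$ into sets of pairwise orthogonal nodes, and we read the index of $I_a$ modulo $2$. For $\pi a/h<\theta<\pi(a+1)/h$, the element $X(\theta)$ lies in a Weyl chamber $C_a$ of $\fh$. The simple roots of $C_a$ vanishing on $X(\pi(a+1)/h)$ are those of type $i\in I_a$, and those vanishing on $X(\pi a/h)$ are the others. The product of the reflections in either set acts on the plane as a reflection. The walls do sit at $\theta\in\pi\ZZ/h$: as $E$ is real, $X(\theta)$ and $X(-\theta)$ are conjugate, so $X(0)$ is singular in rank at least $2$. For $\SL(2)$ one of $I_0,I_1$ is empty.

Choose homomorphisms $\SL(2)\to G$, compatible with $*$, for the simple roots of $C_0$. Let $x_i(s)$ and $\dot s_i$ be the images of $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Define $n_a$ for $a\in\ZZ$ by $n_0=1$ and $n_{a+1}=n_a\prod_{i\in I_a}\dot s_i$, so that $n_aC_0=C_a$. The elements $n_2$ and $\dot c$ lift the same Coxeter element and are therefore conjugate under the compact torus. We make our choice so that $n_2=\dot c$. Then $n_{a+2}=\dot c\,n_a$.

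Let $v_i\in V_i$ be a unit highest weight vector for $C_0$. For $i\in I_a$ put $v_{i,a}=n_av_i$ and $v_{i,a}^*=\langle\,\cdot\,,v_{i,a}\rangle\in V_i^*$. Then $v_{i,a}$ is a highest weight vector for both $C_{a-1}$ and $C_a$. It spans the eigenspace of the largest eigenvalue of $X(\theta)$ for $|\theta-\pi a/h|<\pi/h$. Its weight is fixed by the reflections which fix $X(\pi a/h)$. Therefore
\begin{equation}\label{eq:nu}
\Lambda v_{i,a}=\nu_{i,a}v_{i,a},\qquad \nu_{i,a}=\nu_i\,e^{-\pi\ii a/h},\qquad\nu_i>0.
\end{equation}

\subsection{Stokes matrices}\label{ss:stokes}
On the universal cover of a punctured neighbourhood of $\infty$ we use the coordinate
\[
w=\int p^{1/h}dt=\tfrac{h}{h+m}\,t^{1+m/h}+o(1).
\]
Writing sections as $p^{\rho/h}\Psi$ turns $\nabla_\lambda$ into $d+\Lambda\,dw+\frac\rho h\,d\log p$. We call this the \emph{asymptotic gauge}. Since $\rho\perp\fh$, there is a formal solution $\widehat He^{-w\Lambda}$ with $\widehat H=1+O(1/w)$. For each $a\in\ZZ$ there is a unique $G$-valued solution $\Phi_a$ asymptotic to it on the sector
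\[
\pi a/h-\pi<\arg w<\pi(a+1)/h,
\]
see \cite[\S2]{Bo02}. The \emph{Stokes factors} and the \emph{Stokes matrices} are
\[
K_a=\Phi_a^{-1}\Phi_{a+1},\qquad S_a=\Phi_a^{-1}\Phi_{a+h}=K_aK_{a+1}\cdots K_{a+h-1}.
\]
The Stokes matrices for a generic direction in the sense of \cite{HJ22} are $S_a,S_{a+h},\dots$ for some $a$.

The roots occurring in $K_a$ are those which are positive on $X(\arg w)$ throughout the overlap of the two sectors. Hence
\begin{equation}\label{eq:K}
K_a=n_a\prod_{i\in I_a}x_i(\sigma_{i,a})\;n_a^{-1}.
\end{equation}
The $\sigma_{i,a}$ are the \emph{Stokes multipliers}. The bisector of the overlap is the \emph{singular direction}
\[
\arg t=\psi_a:=\frac{\pi(2a+2-h)}{2(h+m)}.
\]

\begin{lemma}\label{lem:reg}
The Stokes matrix $S_a$ is regular unipotent if and only if all multipliers of $K_a$ and of $K_{a+h-1}$ are non-zero.
\end{lemma}
\begin{proof}
Each positive root of $C_a$ occurs in exactly one factor of $S_a$, and no other root occurs. The simple roots are those occurring in the first and the last factor. An element of a maximal unipotent subgroup is regular if and only if all its simple root coordinates are non-zero \cite[Lemma 3.2]{St65}.
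\end{proof}

The same description shows that $\Phi_lv_{i,a}$ does not depend on $l$ for $a-1\le l\le a+h$, and that $v_{i,a}^*\Phi_l^{-1}$ does not depend on $l$ for $a-h-1\le l\le a$. As $v_{i,a+2}=n_a\dot s_iv_i$, equation \eqref{eq:K} gives
\begin{equation}\label{eq:sigma}
\sigma_{i,a}=v_{i,a}^*\,\Phi_a^{-1}\Phi_{a+2}\,v_{i,a+2}.
\end{equation}

\subsection{Systems with a spectral gap}
Let $v$ be a unit vector in a Hermitian space. Let $D$ be an endomorphism with $Dv=D^*v=0$ and $\operatorname{Re}\langle Dy,y\rangle\le-\kappa|y|^2$ for $y\perp v$, where $\kappa\ge0$. Consider
\begin{equation}\label{eq:ode}
y'+(D+B(x))y=0,\qquad x\ge x_0.
\end{equation}
Write $y=y_1(v+\zeta)$ with $\zeta\perp v$, and put $\epsilon(x)=\sup_{x'\ge x}\|B(x')\|$.

\begin{lemma}\label{lem:ode}
\begin{enumerate}
\item Backward transport over an interval has norm at most $e^\beta$ and moves $v$ by at most $e^\beta-1$, where $\beta$ is the integral of $\|B\|$ over the interval.
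\item Let $\kappa>0$ and $\epsilon(x_0)\le\kappa/8$. If $\zeta\to0$ as $x\to\infty$, then
\[
|\zeta|\le4\epsilon/\kappa,\qquad |(\log y_1)'|\le|\langle Bv,v\rangle|+4\epsilon^2/\kappa .
\]
\item If moreover $\|B\|\le C/x$ and $|\langle Bv,v\rangle|\le C/x^2$, there is a unique solution tending to $v$. It is the limit of the solutions with $y(n)=v$ as $n\to\infty$. The convergence is uniform in $D$ and $B$ for fixed $\kappa$, $C$, $x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Gronwall's inequality, because $e^{sD}$ fixes $v$ and is a contraction for $s\geq0$. In block form,
\[
\zeta'=-D\zeta-B_{21}-B_{22}\zeta+(B_{11}+B_{12}\zeta)\zeta,\qquad(\log y_1)'=-B_{11}-B_{12}\zeta .
\]
For solutions $\zeta,\tilde\zeta$ in the unit ball this gives
\[
|\zeta|'\ge\kappa|\zeta|-4\|B\|,\qquad|\zeta-\tilde\zeta|'\ge\tfrac\kappa2|\zeta-\tilde\zeta|.
\]
By the first inequality, every ball of radius between $4\epsilon(x)/\kappa$ and $1$ is invariant under the backward flow on $[x,\infty)$. This proves (2). By the second, the $\zeta$ in (3) converge exponentially fast in $n$, and the limit is the only $\zeta$ tending to $0$. The corresponding $\log y_1$ converge because their derivatives are uniformly $O(x^{-2})$.
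\end{proof}

\subsection{The affine Toda equation}
For $R>0$ and $\phi\colon\CC\to\ft_\RR$ consider
\begin{equation}\label{eq:toda}
\partial_t\partial_{\bar t}\phi=R^2\,\mathcal V(\phi),\qquad\mathcal V(\phi)=|p|^2e^{\gamma_0(\phi)}\gamma_0^\vee+\sum_{j\in I}\ell_je^{\gamma_j(\phi)}\gamma_j^\vee .
\end{equation}
Away from the zeros of $p$, the function $\phi_\flat=-\frac2h\log|p|\,\rho$ is a solution. Put $u=\phi-\phi_\flat$, and let $\delta(t)$ be the distance from the zeros of $p$ in the flat metric $|dw|=|p|^{1/h}|dt|$. Results like the following are standard; see \cite{LM20} for type $A$.

\begin{prop}\label{prop:toda}
There is a unique smooth solution with $u\to0$ at $\infty$. It depends continuously on $(\lambda,R)$ in $C^1_{\mathrm{loc}}$. Given $\lambda_0,R_0,\delta_0>0$, we have
\begin{equation}\label{eq:decay}
|u|+|\partial_wu|\le Ce^{-cR\delta}\qquad\text{for }|\lambda|\le\lambda_0,\ R\ge R_0,\ \delta\ge\delta_0 .
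\end{equation}
\end{prop}
\begin{proof}
Every $H\in\ft_\RR$ satisfies $\max_{j}\gamma_j(H)\ge c|H|$, where $j$ runs over $I\cup\{0\}$. Also $(e^s-1)s$ is non-negative, and at least $s^2$ for $s\ge0$. Hence
\begin{equation}\label{eq:convex}
\langle\mathcal V(\phi+H)-\mathcal V(\phi),H\rangle\ge c\,\omega(\phi)|H|^2,
\end{equation}
where $\omega(\phi)$ is the minimum of $|p|^2e^{\gamma_0(\phi)}$ and the $e^{\gamma_j(\phi)}$, $j\in I$. So the norm of the difference of two solutions is subharmonic, which gives uniqueness.

Let $\chi\ge0$ be smooth, equal to $1$ for $|t|^m\le\lambda_0+1$, and supported in a disc $K$. Put $\phi_0=-\frac1h\log(|p|^2+\chi)\rho$. On a large disc, \eqref{eq:toda} with boundary value $\phi_0$ is solved by minimising a convex energy. The solution is smooth by the Moser--Trudinger inequality and elliptic regularity. By \eqref{eq:convex}, the function $f=|\phi-\phi_0|$ satisfies
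\[
\partial_t\partial_{\bar t}f\ge cR^2\omega(\phi_0)f-CR^2\,1_K
\]
where it is positive, and $\omega(\phi_0)\ge1$ outside $K$. Let $g$ be the sum of a large constant and a compactly supported smooth function equal to $-C|t|^2$ on $K$. Then $R^2g$ is a bounded positive supersolution, so $f\le R^2g$. Exhausting $\CC$ by discs gives an entire solution with $|\phi-\phi_0|\le CR^2$.

Taking $\phi_\flat$ in \eqref{eq:convex} gives $\partial_w\partial_{\bar w}|u|\ge cR^2|u|$ off the zeros of $p$. On the immersed flat disc of radius $\delta-\delta_0/2$ around a point we have $|u|\le CR^2$. With $w$ centred at that point, compare $|u|$ with a multiple of $\cosh(c'R\operatorname{Re}w)+\cosh(c'R\operatorname{Im}w)$. This gives $|u|\le CR^2e^{-cR\delta}$. Interior gradient estimates then give \eqref{eq:decay}, the powers of $R$ being absorbed by decreasing $c$. Continuity follows from the uniform bounds and uniqueness.
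\end{proof}

By uniqueness, $u$ is invariant under diagram automorphisms, and
\begin{equation}\label{eq:scale}
u_{\lambda,R}(t)=u_{\lambda',R'}(st),\qquad\lambda'=s^m\lambda,\quad R'=|s|^{-1-m/h}R\qquad(s\in\CC^\times).
\end{equation}
Likewise $u_{\bar\lambda,R}(\bar t)=u_{\lambda,R}(t)$.

\section{Stokes matrices for Airy connections}\label{sec:main}

\subsection{A flat deformation}
Put $\varphi=N+pE$. Equation \eqref{eq:toda} says that the smooth connection
\[
\nabla_{\lambda,R}=d+(\varphi+\partial_t\phi)\,dt+R^2\Ad(e^{-\phi})\varphi^*\,d\bar t
\]
on $\CC$ is flat. For $R=0$ we set $\phi=0$, so that $\nabla_{\lambda,0}=\nabla_\lambda$. In the asymptotic gauge,
\begin{equation}\label{eq:flat}
\nabla_{\lambda,R}=d+\Lambda\,dw+\partial u+R^2\Ad(e^{-u})\Lambda^*\,d\bar w .
\end{equation}

Fix $i\in I_a$ and write a horizontal section in $V_i$ as
\[
\Psi=\exp\big(-w\nu_{i,a}-R^2\overline{w\nu_{i,a}}\big)\,y .
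\]
Call a direction $\theta$ \emph{admissible} if $|\theta-\pi a/h|\le\pi/h$. Along a straight line of admissible direction in the coordinate $w$, the function $y$ satisfies \eqref{eq:ode} with $v=v_{i,a}$ and
\begin{equation}\label{eq:B}
B=e^{\ii\theta}\partial_wu+R^2e^{-\ii\theta}\big(\Ad(e^{-u})-1\big)\Lambda^* .
\end{equation}
For $\kappa$ we may take $1+R^2$ times the gap below the largest eigenvalue of $X(\theta)$. This is positive for $|\theta-\pi a/h|<\pi/h$. By \eqref{eq:perp}, the first term of \eqref{eq:B} does not contribute to $\langle Bv,v\rangle$.

\begin{lemma}\label{lem:rec}
There is a unique horizontal section $\Psi_{i,a}$ for which $y\to v_{i,a}$ as $w\to\infty$ in $|\arg w-\pi a/h|\le\pi/2$. For $R=0$ it is $\Phi_av_{i,a}$. For $R>0$ it is the limit of the sections with $y(w_1)=v_{i,a}$, as $w_1\to\infty$ along any ray of admissible direction. It is continuous in $(\lambda,R)$ for $R\ge0$, and holomorphic in $\lambda$ for $R=0$.
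\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:ode}(3) on the central ray $\arg w=\pi a/h$. For $R=0$ existence follows from \S\ref{ss:stokes}.

Let $R>0$. Then $B$ decays exponentially by \eqref{eq:decay}, and Lemma~\ref{lem:ode}(1) shows that the limit along the central ray exists. A point $w$ of the half-plane is joined to far points of the central ray by segments of admissible direction, along which $\int\|B\|=O(e^{-c|w|})$. Hence $y\to v_{i,a}$ in the half-plane. The norm bound in Lemma~\ref{lem:ode}(1) now shows that every admissible ray gives the same limit.

Continuity and holomorphy follow from Lemma~\ref{lem:ode}(3), once we check two things for bounded $\lambda$ and $|w|\ge w_0$. The first is that
\begin{equation}\label{eq:unif}
|\partial_wu|\le C/|w|,\qquad R^2|e^{\gamma_j(u)}-1|\le C/|w|^2
\end{equation}
uniformly for bounded $R$. The second is that the coefficients of \eqref{eq:flat} are continuous at $R=0$. By Proposition~\ref{prop:toda} only small $R>0$ needs attention.

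Use \eqref{eq:scale} with $t'=R^{h/(h+m)}t$. Then $R'=1$, $w'=Rw$ and $\lambda'$ is bounded, and \eqref{eq:unif} becomes the same statement for the primed quantities. For large $|t'|$ it follows from \eqref{eq:decay}. For bounded $t'$ the solution $\phi'$ is bounded in $C^1$, while $|p'|\asymp|t'|^m$ and $|w'|\asymp|t'|^{1+m/h}$. Hence $|\partial_{w'}u|\le C/|w'|$ and
\[
e^{\gamma_j(u)}\le C|p'|^{-2/h}\le C|t'|^2/|w'|^2 .
\]
This proves \eqref{eq:unif}. It also shows that $R^2e^{\gamma_j(u)}$ and $\partial_t\phi=R^{h/(h+m)}\partial_{t'}\phi'$ tend to $0$ locally uniformly in $t$ as $R\to0$.
\end{proof}

In the same way we obtain a horizontal section $\Psi^*_{i,b}$ in $V_i^*$, for $i\in I_b$. It is asymptotic to $\exp(w\nu_{i,b}+R^2\overline{w\nu_{i,b}})\,v^*_{i,b}$ in the half-plane around $\arg w=\pi b/h-\pi$. For $a\equiv b\bmod 2$ the pairing
\[
W_i(b,a)=\Psi_{i,b}^*(\Psi_{i,a})
\]
is a constant depending on $(\lambda,R)$. For $R=0$ we have $\sigma_{i,a}=W_i(a,a+2)$ by \eqref{eq:sigma}.

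\subsection{Functional relations}
The rotation $t\mapsto e^{2\pi\ii/(h+m)}t$ multiplies $w$ by $e^{2\pi\ii/h}$. By \eqref{eq:scale} it pulls \eqref{eq:flat} back to $\Ad(\dot c)\nabla_{q^2\lambda,R}$. As $v_{i,a+2}=\dot c\,v_{i,a}$, we get
\[
W_i(b+2,a+2)(\lambda)=W_i(b,a)(q^2\lambda).
\]
We can therefore define functions $T_{i,k}$, independently of the choice of $a$ and $b$, by
\begin{equation}\label{eq:defT}
\begin{gathered}
W_i(b,a)=T_{i,k}(z,R),\\
k=\frac{a-b}2,\qquad z=(-1)^ke^{-\ii m\psi}\lambda,\qquad\psi=\frac{\pi(a+b-h)}{2(h+m)} .
\end{gathered}
\end{equation}
In particular
\begin{equation}\label{eq:sigmaT}
\sigma_{i,a}=T_{i,1}(-e^{-\ii m\psi_a}\lambda,0).
\end{equation}

\begin{prop}\label{prop:T}
We have $T_{i,0}=T_{i,m}=1$. For fixed $R\geq 0$ and $1\le k\le m-1$,
\begin{equation}\label{eq:T}
T_{i,k}(qz)\,T_{i,k}(z/q)=T_{i,k-1}(z)\,T_{i,k+1}(z)+\prod_{j\ne i}T_{j,k}(-z)^{r_{ij}} .
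\end{equation}
For $R>0$,
\begin{equation}\label{eq:sym}
|T_{i,k}(z,R)|=|T_{i,k}(\bar z,R)|=|T_{i,k}(R^{2/\mu}z,1/R)| .
\end{equation}
\end{prop}
\begin{proof}
Evaluating the pairing along $\arg w=\pi a/h-\pi/2$ gives $W_i(a,a)=1$. Horizontal sections are single-valued in the original gauge, so in the asymptotic gauge $\Psi(e^{2\pi\ii}t)=\dot c^{\,m}\Psi(t)$. Put $a=b+2m$. Then $\Psi^*_{i,b}$ is asymptotic to $\exp(w\nu_{i,a}+R^2\overline{w\nu_{i,a}})v_{i,a}^*$ in the half-plane around $\arg w=\pi a/h+\pi$. Evaluating along $\arg w=\pi a/h+\pi/2$ gives $W_i(b,a)=1$.

By continuity it suffices to prove \eqref{eq:T} for $R>0$. Let $\Phi$ be a $G$-valued solution, put $\mathcal E(w)=\exp(-w\Lambda-R^2\bar w\Lambda^*)$, and consider
\[
g=n_b^{-1}\,\mathcal E(w_2)^{-1}\Phi(w_2)\,\Phi(w_1)^{-1}\mathcal E(w_1)\,n_a\in G .
\]
Write $\Delta_i(g)=\langle gv_i,v_i\rangle$. The identity of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ99} reads
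\[
\Delta_i(g)\Delta_i(\dot s_i^{-1}g\dot s_i)=\Delta_i(\dot s_i^{-1}g)\Delta_i(g\dot s_i)+\prod_{j\ne i}\Delta_j(g)^{r_{ij}} .
\]
Let $w_1,w_2\to\infty$ along the rays of argument $\pi(a+1)/h$ and $\pi(b+1)/h-\pi$. These are admissible for all the sections involved, so Lemma~\ref{lem:rec} gives
\[
W_i(b,a)W_i(b+2,a+2)=W_i(b+2,a)W_i(b,a+2)+\prod_{j\ne i}W_j(b+1,a+1)^{r_{ij}} .
\]
This is \eqref{eq:T}, where $z$ is the argument attached to $(b,a+2)$.

For \eqref{eq:sym} we use Hitchin's involution $\vartheta$ of $\fg$ (\cite[\S6]{Hi92}, \cite[\S3]{GH19}). It is the composite of $\Ad(e^{\pi\ii\rho})$ with the diagram automorphism $-w_0$. It commutes with $*$, fixes $u$, and sends $N$ and $E$ to their negatives. Let $\vartheta_1$ be its composite with the conjugation fixing the $e_j$ and $f_j$, and put $\vartheta_2(Y)=-\vartheta(Y^*)$. These are antilinear automorphisms with
\[
\vartheta_1u=u,\quad\vartheta_1\Lambda=-\Lambda,\qquad\vartheta_2u=-u,\quad\vartheta_2\Lambda=\Lambda^* .
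\]
In view of their action on $\ft_\RR$, they are implemented by antiunitary maps $V_i\to V_i^*$ and $V_i\to V_i$, respectively.

Put $\lambda'=e^{-\pi\ii/\mu}\bar\lambda$. The reflection $t\mapsto\bar t/q$ pulls the coordinate $w$ of $\lambda'$ back to $e^{-\pi\ii}\bar w$. Followed by $\vartheta_1$, it carries $\nabla_{\lambda',R}$ to $\nabla_{\lambda,R}$. As $\vartheta_1X(\theta)=-X(-\theta)$, it exchanges $\Psi_{i,a}$ and $\Psi^*_{i,-a}$ up to constants of modulus one. Thus $|W_i(b,a)(\lambda)|=|W_i(-a,-b)(\lambda')|$, which is the first equality.

The substitution $\Psi\mapsto e^u\Psi$ followed by $\vartheta_2$ turns \eqref{eq:flat} into
\[
d+R^2\Lambda\,dw+\partial u+\Ad(e^{-u})\Lambda^*d\bar w .
\]
By \eqref{eq:scale} this is $\nabla_{R^{2/\mu}\lambda,1/R}$ in its coordinate $R^2w$. Since $e^u\to1$ and $\vartheta_2$ fixes $X(\theta)$, the normalised sections correspond up to constants of modulus one. This is the second equality.
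\end{proof}

\subsection{Asymptotics}\label{ss:wkb}
In this subsection and the next we assume $\mu<1$ and $1\le k\le m-1$. With the notation of \eqref{eq:defT} and $z\ne0$, put
\[
\tau=e^{-\ii\psi}z^{-1/m}t,\qquad P(\tau)=1+(-1)^k\tau^m,\qquad Z=\int_0^\tau P^{1/h}d\tau,\qquad L=R|z|^\mu .
\]
Then $p=\lambda P$. By \eqref{eq:scale}, $u=u_{(-1)^k,L}(\tau)$ depends on $z$ and $R$ only through $L$. Let
\[
J=\int_0^\infty\big((1+x^m)^{1/h}-x^{m/h}\big)dx,\qquad c_{i,k}=2J\nu_i\sin(\pi k/m)>0 .
\]

\begin{prop}\label{prop:wkb}
Let $\varepsilon>0$. Uniformly for $|\arg z|\le\pi-\varepsilon$ we have
\[
T_{i,k}(z,R)=\exp\big(c_{i,k}(z^\mu+R^2\bar z^\mu)\big)\,(1+o(1))
\]
in each of the following limits:
\begin{enumerate}
\item $R=0$ and $|z|\to\infty$;
\item $L$ stays in a compact subset of $(0,\infty)$ and $|z|\to\infty$;
\item $L\to\infty$ and $R\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
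Cut the $\tau$-plane along the $m$ rays through the zeros of $P$. On each of the resulting sectors $Z$ is a Schwarz--Christoffel map, with angle $2\pi/m$ at the origin and angle $\pi+\pi/h$ at the two zeros. So the plane with the metric $|dZ|$ is glued from the following pieces:
\begin{itemize}
\item a regular $m$-gon $\Pi$ whose vertices are the zeros (a segment if $m=2$);
\item a half-strip erected on each side of $\Pi$;
\item a sector of angle $2\pi\mu$ at each vertex.
\end{itemize}
The distance from $\Pi$ is convex along geodesics outside $\Pi$. Hence a geodesic which leaves $\Pi$ across a side runs to infinity, and its distance from $\Pi$ grows linearly.

Two sides of $\Pi$ have outer normals $e^{\pm\pi\ii k/m}$. Straight lines crossing both of them exist in every direction $\ii e^{\ii\eta}$ with $|\eta|<\pi/m$. Take $\eta=-(\arg z)/m$, and let $\Gamma$ be such a geodesic, parametrised by arc length $x\in\RR$ with $x=0$ in $\Pi$. We may arrange that its distance from the zeros is at least $c(1+|x|)$, uniformly in $z$.

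The rays $\arg\tau=\pm\pi k/m$ bisect the two sides perpendicularly. Let $w_\pm$ be the branches of $w$ along them. Comparing expansions at infinity gives
\begin{equation}\label{eq:wpm}
w_+=-\ii e^{\pi\ii a/h}z^\mu\big(Z-Je^{\pi\ii k/m}\big),\qquad w_-=-\ii e^{\pi\ii b/h}z^\mu\big(Z-Je^{-\pi\ii k/m}\big).
\end{equation}
Deform the two rays into the two halves of $\Gamma$ through geodesics leaving the same sides. We find that
\[
\arg w_+\to\frac{\pi a+\arg z}h\quad(x\to\infty),\qquad\arg w_-\to\frac{\pi b+\arg z}h-\pi\quad(x\to-\infty).
\]
Both halves are straight lines whose directions lie in the interior of the admissible ranges for $\Psi_{i,a}$ and $\Psi^*_{i,b}$. So we may apply Lemma~\ref{lem:ode}(2) to the corresponding functions $y$ and $y^*$.

In the parameter $x$ we have $\kappa\ge c|z|^\mu$, which tends to $\infty$ in all three limits. In case (1), $\|B\|\le C/(1+|x|)$ and $\langle Bv,v\rangle=0$. In cases (2) and (3), formulas \eqref{eq:decay} and \eqref{eq:B} give
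\[
\|B\|\le C(1+RL)e^{-cL(1+|x|)},\qquad|\langle Bv,v\rangle|\le CRL\,e^{-cL(1+|x|)} .
\]
In every case $y(0)\to v_{i,a}$ and $y^*(0)\to v_{i,b}^*$.

In $\Pi$ the two branches of $\log p$ differ by $2\pi\ii k$. So the two asymptotic gauges differ by $\dot c^{\,k}$, which maps $v_{i,b}$ to $v_{i,a}$. The pairing of $y^*(0)$ with $y(0)$ therefore tends to $1$. Finally, \eqref{eq:nu} and \eqref{eq:wpm} give $w_-\nu_{i,b}-w_+\nu_{i,a}=c_{i,k}z^\mu$, which accounts for the exponential factor.
\end{proof}

\subsection{The zeros}
For $L>0$ and $x\in\CC^\times$ put
\[
F_{i,k}(x)=F_{i,k}^L(x)=T_{i,k}\big(L^{1/\mu}x,\,|x|^{-\mu}\big).
\]
These functions are continuous in $(x,L)$ and satisfy \eqref{eq:T}. By \eqref{eq:sym},
\begin{equation}\label{eq:symF}
|F_{i,k}(x)|=|F_{i,k}(\bar x)|=|F_{i,k}(1/x)| .
\end{equation}

\begin{lemma}\label{lem:had}
The function $F=F_{i,k}$ is holomorphic on $\CC^\times$. If $F(1)\ne0$, there is an infinite sequence $\xi_n$, with $\sum|\xi_n|^{-1}<\infty$, such that
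\begin{equation}\label{eq:had}
F(x)=F(1)\prod_n\frac{x+x^{-1}-\xi_n-\xi_n^{-1}}{2-\xi_n-\xi_n^{-1}} .
\end{equation}
\end{lemma}
\begin{proof}
Fix $L$ and work in the coordinate $\tau$. Then $u$ is fixed, $w$ is $z^\mu$ times a fixed function, and $R^2\bar w$ is $L^2z^{-\mu}$ times the conjugate of that function. So \eqref{eq:flat} and the normalising exponentials are holomorphic in $z$. Locally in $z$ the sections can be constructed along fixed rays in the $\tau$-plane, and Lemma~\ref{lem:ode}(1) shows that they are holomorphic in $z$.

Start these rays at a bounded distance from the origin. For $|x|\ge1$, the integral of $\|B\|$ along them is bounded. The exponentials, and the transport along a path of bounded length joining the two rays, contribute at most $\exp(C|x|^\mu)$. Thus $|F(x)|\le C\exp(C|x|^\mu)$ for $|x|\ge1$.

By \eqref{eq:symF} we have $F(1/x)=\pm F(x)$, and the sign is $+$ if $F(1)\ne0$. So $F$ is an entire function of $x+x^{-1}$ of order less than $1$. It is not a polynomial, by Proposition~\ref{prop:wkb}(2). Hadamard's theorem gives \eqref{eq:had}.
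\end{proof}

The next lemma is the maximum principle on which the proof rests.

\begin{lemma}\label{lem:sector}
Fix $L$. If all zeros of all $F_{i,k}$ satisfy $|\arg(-\xi)|\le\pi/4$, then they are all real and negative.
\end{lemma}
\begin{proof}
Let $\beta$ be the supremum of $|\arg(-\xi)|$ over all these zeros, and suppose $\beta>0$. Write $q=e^{\ii\chi_0}$ with $0<\chi_0<\pi$. Since $|\cos\chi_0|<1$ and the zeros are symmetric under conjugation, some $F_{i,k}$ has a zero $x_0=-re^{-\ii\beta_0}$ with
\[
0<\beta_0\le\beta,\qquad\cos\beta>|\cos\chi_0|\cos\beta_0 .
\]

Let $\chi\in\{\chi_0,\pi-\chi_0\}$, and let $\xi=-se^{\ii\alpha}$ be a zero of any $F_{j,l}$, so that $|\alpha|\le\beta$. Put $f(x)=|x-\xi|^2|x-\bar\xi|^2$ and $Y=(r^2+s^2)/2rs\ge1$. Then
\[
f(-re^{\ii\theta})=4r^2s^2\big(Y^2-2Y\cos\alpha\cos\theta+\cos^2\theta-\sin^2\alpha\big),
\]
and therefore
\[
f(e^{-\ii\chi}x_0)-f(e^{\ii\chi}x_0)=16r^2s^2\sin\chi\sin\beta_0\,\big(Y\cos\alpha-\cos\chi\cos\beta_0\big)>0 .
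\]
The factors in \eqref{eq:had} are constant multiples of $(x-\xi_n)(x-\xi_n^{-1})/x$. Grouping the zeros into conjugate pairs, we obtain
\begin{equation}\label{eq:strict}
|F_{j,l}(e^{\ii\chi}x_0)|<|F_{j,l}(e^{-\ii\chi}x_0)|\qquad(j\in I,\ 1\le l\le m-1).
\end{equation}

Put $A_+=F_{i,k-1}F_{i,k+1}$ and $A_-=\prod_{j\ne i}F_{j,k}^{r_{ij}}$. By \eqref{eq:T}, the function $A_+(x)+A_-(-x)$ vanishes at $qx_0$ and at $x_0/q$. Apply \eqref{eq:strict} to $A_+$ with $\chi=\chi_0$, and to $A_-$ with $\chi=\pi-\chi_0$. This gives
\[
|A_+(qx_0)|\le|A_+(x_0/q)|=|A_-(-x_0/q)|\le|A_-(-qx_0)|=|A_+(qx_0)| .
\]
The first inequality is strict if $m>2$, and the second is strict if $h>2$. As $(h,m)\neq(2,2)$, this is a contradiction.
\end{proof}

\begin{prop}\label{prop:massive}
For every $L>0$, all zeros of $F_{i,k}$ are negative. Moreover $F_{i,k}(x)\ge1$ for $x>0$, and $|F_{i,k}(x)|\le F_{i,k}(|x|)$ for all $x$.
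\end{prop}
\begin{proof}
Let $\mathcal L$ be the set of $L$ for which all zeros of all $F^L_{i,k}$ are negative. By Lemma~\ref{lem:sector}, $L\in\mathcal L$ as soon as there are no zeros in $\Omega=\{|\arg x|\le3\pi/4\}$.

All large $L$ belong to $\mathcal L$, by Proposition~\ref{prop:wkb}(3) and \eqref{eq:symF}. The set $\mathcal L$ is closed by Hurwitz's theorem, since no $F_{i,k}^L$ vanishes identically. It is also open. Indeed, for $L$ near $L_0\in\mathcal L$, Proposition~\ref{prop:wkb}(2) and \eqref{eq:symF} exclude zeros in $\Omega$ outside a fixed compact set, and continuity excludes them in that set. Hence $\mathcal L=(0,\infty)$.

Each factor in \eqref{eq:had} now has the form $(x+x^{-1}+\alpha)/(2+\alpha)$ with $\alpha\ge2$. It is at least $1$ for $x>0$ and lies in $[0,1]$ for $|x|=1$. Proposition~\ref{prop:wkb}(2) then forces $F_{i,k}(1)>0$, and the last assertion follows.

It remains to show that $F_{i,k}(1)\ge1$. All terms of \eqref{eq:T} are non-negative on the unit circle, so there
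\[
F_{i,k}(qx)F_{i,k}(x/q)\ge F_{i,k-1}(x)F_{i,k+1}(x).
\]
The mean of $\log F_{i,k}$ over the circle is therefore concave in $k$. It vanishes for $k=0$ and $k=m$, so it is non-negative. It is also at most $\log F_{i,k}(1)$.
\end{proof}

\begin{prop}\label{prop:zeros}
The entire function $T_{i,k}(z)=T_{i,k}(z,0)$ has order $\mu$ and satisfies $T_{i,k}(0)\ge1$. It has infinitely many zeros, all of them negative and simple.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:rec}, the functions $F_{i,k}^L(L^{-1/\mu}z)=T_{i,k}(z,L|z|^{-\mu})$ converge to $T_{i,k}(z)$ as $L\to0$, locally uniformly on $\CC^\times$. Hence $T_{i,k}\ge1$ on $[0,\infty)$ and $|T_{i,k}(z)|\le T_{i,k}(|z|)$. By Hurwitz's theorem all zeros are negative. By Proposition~\ref{prop:wkb}(1) the order is $\mu\in(0,1)$, so $T_{i,k}$ is an infinite product of genus zero.

Suppose that $z_0<0$ is a multiple zero. Then $z_1=z_0/q$ lies in the upper half-plane. Define $A_\pm$ as in Lemma~\ref{lem:sector}, with $T$ in place of $F$. By \eqref{eq:T}, $z_1$ is a multiple zero of $A_+(z)+A_-(-z)$, and so a critical point of $Y(z)=A_+(z)/A_-(-z)$. But
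\[
\frac{zY'(z)}{Y(z)}=\sum_\alpha\frac z{z+\alpha}+\sum_\beta\frac z{\beta-z}
\]
for certain positive numbers $\alpha$ and $\beta$, and at least one of the sums is non-empty. Every term has positive imaginary part at $z_1$, a contradiction.
\end{proof}

\subsection{Stokes multipliers}
Consider the restricted $Q$-system
\begin{equation}\label{eq:Q}
\begin{gathered}
d_{i,k}^2=d_{i,k-1}d_{i,k+1}+\prod_{j\ne i}d_{j,k}^{\,r_{ij}}\qquad(i\in I,\ 1\le k\le m-1),\\
d_{i,0}=d_{i,m}=1 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be simple and $m\ge1$. The system \eqref{eq:Q} has a unique positive solution, and $d_i:=d_{i,1}\ge1$.
\begin{enumerate}
\item The Stokes factors of $\nabla_0$ are $K_a=n_a\prod_{i\in I_a}x_i(d_i)\,n_a^{-1}$, and all its Stokes matrices $S_a$ are regular unipotent. The element
\[
M=\prod_{i\in I_0}x_i(d_i)\dot s_i\prod_{i\in I_1}x_i(d_i)\dot s_i
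\]
is conjugate to $\exp(2\pi\ii\rho/(h+m))$.
\item Let $m\ge2$ and $(h,m)\ne(2,2)$. There are infinite sequences $0<\lambda_{i,1}<\lambda_{i,2}<\cdots$ such that the Stokes multipliers of $\nabla_\lambda$ are
\[
\sigma_{i,a}=d_i\prod_{n\ge1}\Big(1-\frac{e^{-\ii m\psi_a}\lambda}{\lambda_{i,n}}\Big)\qquad(a\in\ZZ,\ i\in I_a).
\]
\item In the situation of \textup{(2)}, $S_a$ fails to be regular if and only if $\lambda=\lambda_{i,n}e^{\ii m\psi_l}$ for some $l\in\{a,a+h-1\}$, $i\in I_l$ and $n\ge1$. For every $\lambda$ and $a$, at least one of $S_a,S_{a+1},S_{a+2}$ is regular.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with the conjugacy class. Let $\lambda=0$ and $\omega=e^{2\pi\ii/(h+m)}$. In the original gauge the rotation symmetry reads $\omega^\rho\,\Phi_2(\omega t)\,\dot c=\Phi_0(t)$. Setting $t=0$ gives
\[
K_0K_1n_2=\Phi_0(0)^{-1}\omega^{-\rho}\,\Phi_0(0),
\]
and $\omega^{-\rho}$ is conjugate to $\omega^\rho$. By \eqref{eq:K}, the left-hand side is $M$ with the multipliers $T_{i,1}(0)$ in place of the $d_i$.

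By Proposition~\ref{prop:T}, the numbers $d_{i,k}=T_{i,k}(0)$ solve \eqref{eq:Q}. They are at least $1$. For $\mu<1$ this is Proposition~\ref{prop:zeros}, and for $m=1$ it is the boundary condition. For $h=m=2$ we have $T_{1,1}(0)=\operatorname{tr}\omega^\rho=\sqrt2$.

Uniqueness is well known, and we recall the argument. Let $d,d'$ be positive solutions, and let $\varpi_i$ be the fundamental weights of $\ft$. Suppose that the maximum $s$ of $\log(d_{i,k}/d'_{i,k})/\varpi_i(\rho)$ is positive and attained at $(i,k)$. On passing from $d'$ to $d$, the left-hand side of \eqref{eq:Q} is multiplied by $e^{2s\varpi_i(\rho)}$. The first term on the right is multiplied by at most this number. The second is multiplied by strictly less, because $\sum_{j\neq i}r_{ij}\varpi_j(\rho)=2\varpi_i(\rho)-1$. This is impossible, so $d\le d'$, and $d=d'$ by symmetry.

Parts (1) and (2) and the first claim in (3) now follow from \eqref{eq:sigmaT}, Proposition~\ref{prop:zeros} and Lemma~\ref{lem:reg}. For the last claim, $m\psi_{l+1}-m\psi_l=\pi m/(h+m)$ lies in $(0,\pi)$. So $e^{-\ii m\psi_l}\lambda>0$ holds for at most one of any three consecutive $l$. Each of the conditions $l=a$ and $l=a+h-1$ thus excludes at most one of three consecutive values of $a$.
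\end{proof}

\begin{remark}
By Steinberg's theorem \cite[Theorem 7.9]{St65}, the $d_i$ are fixed polynomials in the fundamental characters of $M$, and these characters are given by Weyl's product formula. For simply laced $G$ the polynomials are the characters of the fundamental modules of the quantum affine algebra \cite{FL25}. For $m=1$ all $d_i$ equal $1$. For $\SL(n)$ we recover the classical values
\[
d_i=\prod_{l=1}^i\frac{\sin(\pi(n+1-l)/(n+m))}{\sin(\pi l/(n+m))} .
\]
For $m=2$, solving \eqref{eq:Q} gives $(d_1,d_2)=(2,3)$ in type $G_2$. In type $E_8$, with Bourbaki's numbering, it gives
\begin{gather*}
2+\sqrt2,\quad 3+2\sqrt2,\quad 5+4\sqrt2,\quad 16+12\sqrt2,\\
9+6\sqrt2,\quad 5+3\sqrt2,\quad 2+2\sqrt2,\quad 1+\sqrt2 .
\end{gather*}
\end{remark}

\subsection{Lower order terms and the rigid case $m=1$}\label{ss:lower}
Let $\fg_j$ be the $j$-eigenspace of $\operatorname{ad}\rho$, and consider
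\[
\nabla_\lambda+\Xi(t)\,dt,\qquad\Xi(t)=\sum_{j\ge0}\ \sum_{0\le l<m(j+1)/h}t^l\,\Xi_{j,l},\qquad\Xi_{j,l}\in\fg_j .
\]
For $\SL(n)$ this family contains the companion systems of all operators $P_n(\partial)+Q_m(t)$, up to rescaling $t$ and twisting by an exponential. In the asymptotic gauge the new term is
\begin{equation}\label{eq:Xi}
\sum t^lp^{-(j+1)/h}\,\Xi_{j,l}\;dw=O(|t|^{-1/h})\,dw .
\end{equation}
The formal solution still has the form $\widehat He^{-w\Lambda+o(w)}$, with $\widehat H\to1$ and the exponent in $\fh$. So \eqref{eq:K}, \eqref{eq:sigma} and Lemma~\ref{lem:reg} remain valid. Up to the formal monodromy there are finitely many Stokes factors, and they depend holomorphically on $\lambda$.

\begin{theorem}\label{thm:lower}
Fix $\Xi$.
\begin{enumerate}
\item If $m=1$, all Stokes matrices are regular unipotent for every $\lambda$.
\item If $m\ge2$ and $(h,m)\ne(2,2)$, all Stokes matrices are regular unipotent for $\lambda$ outside a closed discrete subset of $\CC$. As $\lambda\to\infty$ in this subset, $\lambda/|\lambda|$ approaches the finite set $\{e^{\ii m\psi_a}\}$.
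\end{enumerate}
\end{theorem}
\begin{proof}
(1) The solution $v_{i,a}^*\Phi_a^{-1}$ in $V_i^*$ spans the line of solutions of fastest decay along $\arg w=\pi a/h-\pi$. Solutions on $\Aff^1$ are single-valued. After a full turn, the same line therefore has fastest decay along $\arg w=\pi(a+2)/h+\pi$. So $v_{i,a}^*\Phi_a^{-1}$ is a non-zero multiple of $v_{i,a+2}^*\Phi_l^{-1}$ with $l=a+2+h$. As $\Phi_{a+2}v_{i,a+2}=\Phi_lv_{i,a+2}$, formula \eqref{eq:sigma} gives $\sigma_{i,a}\ne0$.

(2) Let $z=-e^{-\ii m\psi_a}\lambda$ satisfy $|\arg z|\le\pi-\varepsilon$, and take the geodesic $\Gamma$ of \S\ref{ss:wkb} with $k=1$. On it $|p|\ge c(|t|^m+|\lambda|)$. So \eqref{eq:Xi} adds $O(|\lambda|^{-1/mh})$ to $\|B\|/\kappa$. The two solutions paired in \eqref{eq:sigma} still satisfy $\zeta\to0$ at their respective ends of $\Gamma$. For large $|\lambda|$, Lemma~\ref{lem:ode}(2) gives $|\zeta(0)|\le1/2$ for both, so their pairing $\sigma_{i,a}$ is non-zero. Hence $\sigma_{i,a}$ is a non-zero entire function of $\lambda$ whose zeros are asymptotic to the ray through $e^{\ii m\psi_a}$.
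\end{proof}

The proof of (1) applies to every $G$-connection on $\Aff^1$ whose irregular type has leading term $w\Lambda$ with $m=1$. In (2) the exceptional set cannot be dispensed with, since it is infinite already for $\Xi=0$. For $\Xi\ne0$ we obtain only its asymptotic position.

\section{Differential Galois groups}\label{sec:galois}

\subsection{The group of $\nabla_\lambda$}
We follow the argument of Frenkel and Gross \cite[\S13]{FG09}, as in \cite{HJ22}. For slopes with denominator $h$ the groups are known, see \cite{Ka87,KS21,KS23}. Theorem~\ref{thm:main} lets us treat all $m$ and $\lambda$ at once.

\begin{prop}
Let $h\ge3$, $m\ge1$ and $\lambda\in\CC$. The differential Galois group $H$ of $\nabla_\lambda$ is connected. It is of type $C_n$ for $G$ of type $A_{2n-1}$, of type $B_{n-1}$ for $D_n$ with $n\ge5$, of type $F_4$ for $E_6$, and of type $G_2$ for $B_3$ and $D_4$. In all other cases $H=G$.
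\end{prop}
\begin{proof}
In the listed cases $N$ and $E$ lie in the smaller Lie algebra and play the same role there \cite[\S6]{FG09}. So we may assume that $G$ is not one of the listed groups, and we must show $H=G$. The group $H$ is connected because $\Aff^1$ is simply connected. It contains the Stokes matrices and the exponential torus \cite[Theorem 8.10]{vdPS}, so $\Lambda\in\operatorname{Lie}H$.

Suppose that $H$ lies in a maximal parabolic subgroup, say of type $i$. Whenever $S_a$ is regular, this subgroup contains the unique Borel subgroup containing $S_a$, namely that of $C_a$. So $V_i$ has the same highest weight for all these chambers. By \eqref{eq:nu}, the corresponding $a$ lie in two consecutive classes modulo $2h$. Since $2h\ge6$, this contradicts Theorem~\ref{thm:main}. Hence $H$ is reductive by the theorem of Borel and Tits.

As $H$ contains a regular unipotent element, it contains a principal $\SL(2)$. By the classification recalled in \cite[\S13]{FG09}, a proper such subgroup either has Lie algebra $\mathfrak{sl}_2$ or lies in $\mathrm{SO}(2n+1)\subset\SL(2n+1)$. The first is impossible because the eigenvalues of $\operatorname{ad}\Lambda$ are invariant under multiplication by $e^{2\pi\ii/h}$, and so do not lie on a line. The second is impossible because $\Lambda$ is then an invertible matrix of odd size.
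\end{proof}

\end{document}
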